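\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\title{The exact price of unfairness in linear bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear bandits whose feedback is shifted by an unknown bias that depends on the group of the chosen action. Gaucher, Carpentier and Giraud bounded the worst-case regret by $O(\kappa_*^{1/3}\log(T)^{1/3}T^{2/3})$ for large $T$, where $\kappa_*$ is the optimal variance for estimating the bias, and gave a lower bound of order $\kappa_*^{1/3}T^{2/3}$ for particular action sets. We determine the minimax regret of every finite action set, with its leading constant. It equals
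\[
c_0\,\kappa_0^{1/3}\,T^{2/3}+O\big(\sqrt T\log^2T\big),
\]
where $c_0\approx 0.7755$ is an explicit universal constant and $\kappa_0\in[0,2\kappa_*]$ is the largest cost of estimating the bias when the two groups are tied. We also prove upper and lower bounds that hold for every action set and every horizon. In dimension at least two, they match up to numerical constants and an additive term of the order of the usual bound for unbiased linear bandits.
\end{abstract}

\section{Introduction}
An employer or a lender who learns from past decisions usually sees an assessment of the people selected, and not their merit. If the assessments favour one group, the decision maker has to measure this effect, which may require choices already known to be poor. Gaucher, Carpentier and Giraud \cite{GCG} proposed a linear bandit model for this situation and bounded the resulting cost. The aim of this paper is to compute that cost.

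\paragraph{Biased linear bandit problem}
There is a known set $\cX\subset\R^d$ of $k$ actions, and each action $x$ has a known group $z_x\in\{-1,+1\}$. At round $t\le T$ the player selects $x_t\in\cX$, possibly at random, earns the hidden reward $x_t^\top\gamma^*$, and sees
\[
y_t=x_t^\top\gamma^*+z_{x_t}\omega^*+\xi_t ,
\]
where the $\xi_t$ are independent $\mathcal N(0,1)$ variables. The bias $\omega^*\in\R$ and the parameter $\gamma^*\in\cC=\{\gamma:\max_{x\in\cX}|x^\top\gamma|\le1\}$ are unknown. The regret and the minimax regret are
\[
R_T=\E\Big[\sum_{t\le T}\max_{x\in\cX}(x-x_t)^\top\gamma^*\Big],
\qquad
R_T^*=\inf_{\text{algorithms}}\ \sup_{\gamma^*\in\cC,\ \omega^*\in\R}R_T .
\]
As in \cite{GCG}, the algorithm knows $T$.

\paragraph{Preliminary discussion}
The bias does not change the ranking inside a group. It matters for one binary decision, namely which group holds the best action, and this decision is hard only if the groups are nearly tied. The cost of information about $\omega^*$ should therefore be measured at ties. Near a tie, the player buys observations in order to learn the sign of a Gaussian mean, and an error costs $T$ times the size of that mean. This is a classical problem of sequential analysis. We show that the bandit problem has the same value to first order, although the player knows neither the cheapest way to buy information nor the two actions to be compared.

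\subsection{Related work}
The closest work is \cite{GCG}. Its main theorem bounds the regret of the \textsc{Fair Phased Elimination} algorithm by $C\kappa_*^{1/3}\log(T)^{1/3}T^{2/3}$ once $T$ exceeds a threshold depending on $d$, $k$ and $\kappa_*$. For each value of $\kappa_*$, it also constructs an action set with $R_T^*\ge\kappa_*^{1/3}T^{2/3}/(8e)$ for $T\ge64\kappa_*$. To our knowledge, these are the best previous bounds for this model. We take from \cite{GCG} the design criterion $\kappa(\Delta)$ and the scheme that alternates elimination inside the groups with a comparison between them. A different model, in which the bias evolves with past choices, is studied in \cite{FCH}.

The problem is an instance of linear partial monitoring. Kirschner, Lattimore and Krause \cite{KLK20,KLK23} classify such games by the exponent of $T$, up to logarithms and game-dependent constants. Bounds of order $T^{2/3}$ with game-dependent constants are also known for finite games \cite{LS} and for adversarial linear games \cite{DEC}. These results do not identify the leading constant, or the dependence on an arbitrary action set.

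Several of our tools are borrowed. DeGroot \cite{DeG} found the minimax sequential test for the sign of a Brownian drift, and our constant $c_0$ is a rescaling of the value of his problem. Adusumilli \cite{Adu} treats a version with two treatments and adaptive allocation. We also use confidence levels that are relaxed in the last phases \cite{AO}, exact designs obtained by local search \cite{MSTX}, debiasing by a randomly truncated telescoping sum \cite{McL,RG}, and the data-processing argument of \cite{GMS}.

\subsection{Contribution and outline}
We attach to each action set a function $K$, which measures the cost of estimating the bias near a tie. Let $\kappa_0=K(0)$, let $\rho_T$ solve $T\rho^3=K(\rho)$, and let $H=\log(k)\wedge(d+1)$. Our first result is that, for every action set,
\begin{equation}\label{eq:main1}
\lim_{T\to\infty}T^{-2/3}R_T^*=c_0\,\kappa_0^{1/3}.
\end{equation}
Our second result is that, for every action set with $d\ge2$ and every $T\ge1$,
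\begin{equation}\label{eq:main2}
\tfrac1{32}\,T(\rho_T\wedge1)\ \le\ R_T^*\ \le\ C\big(T(\rho_T\wedge1)+\sqrt{dHT}\big).
\end{equation}
We always have $T(\rho_T\wedge 1)\le(3\kappa_*)^{1/3}T^{2/3}$. So the factor $\log(T)^{1/3}$ in \cite{GCG} is unnecessary. The constant $\kappa_*$ can also overstate the difficulty of an action set by an arbitrarily large factor.

Section \ref{sec:algo} describes two algorithms. Section \ref{sec:upper} bounds their worst-case regret, and Section \ref{sec:gap} gives a gap-dependent bound for the one that attains \eqref{eq:main1}. Section \ref{sec:lower} contains the lower bounds. The geometry of $K$, the details of the second algorithm and all proofs are in the Appendix.

\subsection{Notations and additional assumptions}
Write $a_x=(x,z_x)\in\R^{d+1}$, $\cA=\{a_x:x\in\cX\}$ and $\theta^*=(\gamma^*,\omega^*)$, and let $(e_i)$ be the canonical basis. Following \cite{GCG}, we assume that both groups are nonempty and that $\cA$ spans $\R^{d+1}$. For $\gamma\in\R^d$, define the gap, the within-group gap and the signed gap between the groups by
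\[
\Delta_x(\gamma)=\max_{x'}(x'-x)^\top\gamma,\quad
g_x(\gamma)=\max_{x':\,z_{x'}=z_x}(x'-x)^\top\gamma,\quad
\delta(\gamma)=\max_{z_x=1}x^\top\gamma-\max_{z_x=-1}x^\top\gamma .
\]
We omit the argument when it is $\gamma^*$. Let $m_x=a_x^\top\theta^*$ be the mean evaluation of $x$, let $m^{(z)}=\max_{z_x=z}m_x$, and let $M=m^{(+1)}-m^{(-1)}$. With $t_\pm=\max(\pm t,0)$, we have
\begin{equation}\label{eq:basic}
\Delta_x=g_x+(z_x\delta)_-,\qquad g_x=m^{(z_x)}-m_x,\qquad \delta=M-2\omega^* .
\end{equation}
Operations on vectors indexed by $\cX$ are coordinatewise. The letters $C,C'$ denote numerical constants that may change from line to line, and $\asymp$ denotes equality up to such constants. The constant $C_\cA$ and the constants in $O(\cdot)$ depend only on $\cA$. In particular, they do not depend on $\theta^*$.

\section{Algorithms}\label{sec:algo}

\subsection{Optimal design for parameter estimation}

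\paragraph{Estimation of the evaluations}
Let $S\subset\cX$, $\epsilon\in(0,1]$ and $\beta\ge1$. The routine $\textsc{Eval}(S,\epsilon,\beta)$ plays
\[
n(\epsilon,\beta)=d+\big\lceil 3(d+1)(\beta+H)/\epsilon^2\big\rceil
\]
actions of $S$, with repetitions. They are chosen so that the determinant of $\sum_ta_{x_t}a_{x_t}^\top$ on the span of $\{a_x:x\in S\}$ is positive and cannot be increased by exchanging one action. The routine returns the least squares estimates $\widehat m_x$, $x\in S$, computed from these observations.

\begin{lem}\label{lem:eval}
With probability at least $1-e^{-\beta}$, we have $\max_{x\in S}|\widehat m_x-m_x|\le\epsilon$.
\end{lem}

\paragraph{Estimation of the bias}
Let $\cW=\{w\in\R^\cX:\sum_xw_xa_x=e_{d+1}\}$, so that $\omega^*=\sum_xw_xm_x$ for every $w\in\cW$. For a vector of costs $D\in[0,\infty)^\cX$, set
\begin{equation}\label{eq:kappa}
\kappa(D)=\min_{w\in\cW}\Big(\sum_x|w_x|\sqrt{D_x}\Big)^2,\qquad \kappa_*=\kappa(1,\dots,1).
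\end{equation}
These are the quantities of \cite{GCG}, written in the form due to Elfving \cite{Elf}; see Appendix \ref{app:geom}. Fix a minimizer $w^D$ for which the vectors $a_x$ with $w^D_x\ne0$ are linearly independent. If $D$ has positive entries, put $\mu^D_x=|w^D_x|\sqrt{\kappa(D)/D_x}$.

The routine $\textsc{Bias}(D,s)$ plays each action $N_x=\lceil s\mu_x^D\rceil$ times. It returns $\widehat\omega=\sum_xw^D_x\bar y_x$, where $\bar y_x$ is the empirical mean for action $x$. This estimator is Gaussian with mean $\omega^*$. Since at most $d+1$ actions are played,
\begin{equation}\label{eq:bias}
\operatorname{Var}(\widehat\omega)=\sum_{x:\,w^D_x\neq0}\frac{(w_x^D)^2}{N_x}\le\frac1s,
\qquad
\sum_xN_xD_x\le s\,\kappa(D)+(d+1)\max_xD_x .
\end{equation}

\begin{defi}[Cost of a tie]
Let $\cT=\{\gamma\in\cC:\delta(\gamma)=0\}$ be the set of ties. Define
\[
K(\epsilon)=\max_{\gamma\in\cT}\kappa\big(\Delta(\gamma)+\epsilon\big)\quad(\epsilon\ge0),
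\qquad \kappa_0=K(0).
\]
The critical gap $\rho_T$ is the unique positive solution of $T\rho^3=K(\rho)$.
\end{defi}
Existence and uniqueness of $\rho_T$ are part of Lemma \ref{lem:K}.

\subsection{Outline of the algorithms}

\paragraph{Phases}
Phase $l\ge1$ has precision $\epsilon_l=2^{-l}$, a parameter $\beta$, and a set $\cX_l$ of active actions. Unless stated otherwise, $\cX_1=\cX$. A group is \emph{present} if it meets $\cX_l$. For $x\in\cX_1$, put $D^l_x=\epsilon_j$, where $j$ is the largest index $j\le l$ with $x\in\cX_j$. The phase has three steps, of which the last is optional.
\begin{enumerate}
\item Run $\textsc{Eval}(\cX_l,\epsilon_l,\beta)$. For each present group $z$, let $\widehat m_l^{(z)}$ be the largest estimate in that group. If both groups are present, put $\widehat M_l=\widehat m_l^{(+1)}-\widehat m_l^{(-1)}$.
\item Put $\cX_{l+1}=\{x\in\cX_l:\widehat m_x\ge\widehat m_l^{(z_x)}-3\epsilon_l\}$.
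\item \emph{Comparison.} If both groups are present, get $\widehat\omega_l$ from $\textsc{Bias}(D^l,2\beta/\epsilon_l^2)$ and put $\widehat\delta_l=\widehat M_l-2\widehat\omega_l$. If $|\widehat\delta_l|>4\epsilon_l$, remove the group $-\sign(\widehat\delta_l)$ from $\cX_{l+1}$.
\end{enumerate}

\paragraph{\textsc{Calibrated Elimination}}
Let $\bar\rho=\rho_T\vee\sqrt{dH/T}$ and $L=\lfloor\log_2(1/\bar\rho)\rfloor\vee0$. The first algorithm runs phases $l=1,\dots,L$ with comparison, using $\beta_l=L-l+1$ in phase $l$. It then plays any action of $\cX_{L+1}$ until the end. Late phases fail with constant probability, but such a failure only causes a regret of order $\bar\rho$ per round.

\paragraph{Sequential test}
Suppose that a Brownian motion with drift $h$ is observed until it leaves $(-b,b)$, and that the sign of $h$ is guessed from the exit point. If time has unit cost and an error costs $|h|$, the expected cost is
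\[
\varphi(b,h)=\frac{b\tanh(bh)}{h}+\frac{|h|}{1+e^{2b|h|}},\qquad\varphi(b,0)=b^2 .
\]
Let $y_0\approx1.1780$ be the unique positive root of
\begin{equation}\label{eq:y0}
1+e^{-y}=\frac{2y\sinh y}{y+\sinh y},
\end{equation}
and set
\[
h_0=(y_0+\sinh y_0)^{1/3},\qquad b_0=\frac{y_0}{2h_0},\qquad
c_0=\frac{3\cdot4^{1/3}\,h_0}{2(1+e^{y_0})}\approx0.7755 .
\]
The following saddle point goes back to \cite{DeG}. We include a proof for completeness.

\begin{lem}\label{lem:saddle}
For all $b,h\in\R$, we have $\varphi(b_0,h)\le4^{-1/3}c_0\le\varphi(b,h_0)$.
\end{lem}

\paragraph{\textsc{Eliminate and Test}}
The second algorithm is defined when $\kappa_0>0$, and is given in full in Appendix \ref{app:algo}. It runs phases with comparison down to the precision $T^{-1/4}$. If both groups survive, it estimates $M$ and the gaps. It then samples from the estimated optimal design, and chooses a group by the above test with threshold $b_0(T/(4\kappa_0))^{1/3}$.

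The estimation of $M$ needs care. A systematic error $\zeta$ in this estimate can add a regret of order $T|\zeta|$, whereas a centred error adds only a term of order $T^{4/3}\E\zeta^2$. Since $M$ is a difference of maxima, its plug-in estimator is biased. The algorithm removes most of this bias by running a random number of extra phases and reweighting their outcomes.

\section{Upper bounds on the worst-case regret}\label{sec:upper}
The first bound requires no condition on the horizon.

\begin{thm}\label{thm:upper}
For every action set, every $T\ge1$ and every $\theta^*\in\cC\times\R$, \textsc{Calibrated Elimination} satisfies
\[
R_T\le C\big(T(\rho_T\wedge1)+\sqrt{dHT}\big)\le C'\big(\kappa_*^{1/3}T^{2/3}+\sqrt{dHT}\big).
\]
\end{thm}

The first inequality can be much stronger than the second. Appendix \ref{app:examples} gives action sets in the plane, with any $\kappa_*>1$, for which it is of order $T\wedge\sqrt{\kappa_*T}$. The second bound has the optimal leading constant.

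\begin{thm}\label{thm:sharp}
Assume that $\kappa_0>0$. For every $T\ge2$ and every $\theta^*\in\cC\times\R$, \textsc{Eliminate and Test} satisfies
\[
R_T\le c_0\,\kappa_0^{1/3}T^{2/3}+C_\cA\sqrt T\log^2T .
\]
\end{thm}

By \eqref{eq:kappa}, we have $\kappa_0=0$ exactly when, at every tie, $e_{d+1}$ lies in the span of the vectors $a_x$ of the optimal actions. In that case $\rho_T=O(T^{-1/2})$ by Lemma \ref{lem:K}, and Theorem \ref{thm:upper} gives $R_T=O(\sqrt T)$.

\section{Upper bound on the gap-dependent regret}\label{sec:gap}
Minimax optimality is compatible with logarithmic regret on each fixed problem. For large $T$, the next bound has the same form as Theorem 2 of \cite{GCG}.

\begin{thm}\label{thm:gap}
Assume that $\kappa_0>0$ and that the best action is unique. Let $\Delta_{\min}$ be the smallest positive gap, and let $\Delta_{\neq}=|\delta|$. For $T>(8/\Delta_{\neq})^4$, \textsc{Eliminate and Test} satisfies
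\[
R_T\le C\Big(\frac{d\log(kT)}{\Delta_{\min}}+\frac{\kappa(\Delta\vee\Delta_{\neq})}{\Delta_{\neq}^2}\log T\Big).
\]
\end{thm}

\section{Lower bounds on the regret}\label{sec:lower}

\subsection{Lower bound for every horizon}
\begin{thm}\label{thm:lower}
For every action set with $d\ge2$ and every $T\ge1$, we have $R_T^*\ge T(\rho_T\wedge1)/32$.
\end{thm}

Theorems \ref{thm:upper} and \ref{thm:lower} give $R_T^*\asymp T(\rho_T\wedge1)$ whenever $\rho_T\ge\sqrt{dH/T}$, and in particular for $T\ge(dH)^3/\kappa_0^2$. Since $\rho_T\ge T^{-1/2}$, the ratio of the two bounds never exceeds $Cd$. In fixed dimension, they therefore give the order of $R_T^*$ uniformly over all action sets and horizons.

\subsection{Lower bound with the optimal constant}
\begin{thm}\label{thm:lowersharp}
For every action set and every $T\ge1$, we have $R_T^*\ge c_0\,\kappa_0^{1/3}T^{2/3}-C_\cA T^{1/3}$.
\end{thm}

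Together with Section \ref{sec:upper}, this proves our main result.

\begin{cor}\label{cor:main}
For every action set and $T\ge2$, we have $R_T^*=c_0\,\kappa_0^{1/3}T^{2/3}+O(\sqrt T\log^2T)$.
\end{cor}

The power of $T$ in the remainder cannot be lowered in general, because $R_T^*\ge\sqrt T/32$ for $d\geq2$ even if $\kappa_0=0$. We can also settle the worst case over action sets with a given value of $\kappa_*$.

\begin{cor}\label{cor:class}
\begin{enumerate}[label=(\roman*)]
\item For all $d\ge2$, $\kappa\ge1$ and $T\ge1$, the supremum of $R_T^*$ over action sets in $\R^d$ with $\kappa_*\le\kappa$ is $\asymp T\wedge(\kappa^{1/3}T^{2/3}+d\sqrt T)$.
\item Every action set satisfies $\lim_TT^{-2/3}R_T^*\le c_0(2\kappa_*)^{1/3}\approx0.977\,\kappa_*^{1/3}$. For each value $\kappa_*>1$, equality holds for some action set in $\R^4$.
\end{enumerate}
\end{cor}

\section{Conclusion}
To first order, the price of biased feedback is the value of a sequential test, and the action set enters only through the cost $\kappa_0$ of estimating the bias at the worst tie. At finite horizons this cost is replaced by the function $K$. Two questions about lower-order terms remain open. We do not know whether the factor $\log^2T$ in Corollary \ref{cor:main} can be removed. Also, the term $\sqrt{dHT}$ in \eqref{eq:main2} cannot be dropped, by Corollary \ref{cor:class}, but it is not tight for every action set. Making it tight involves the corresponding question for unbiased linear bandits, which we have not addressed.

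\appendix
\section*{Appendix}
Appendix \ref{app:geom} collects the geometric facts and some examples. Appendix \ref{app:algo} specifies \textsc{Eliminate and Test}. Appendix \ref{app:proofs} proves the theorems and then the lemmas.

\section{On the geometry of ties}\label{app:geom}

\subsection{The design problem and its dual}
Let $\mu\ge0$ be an allocation such that $e_{d+1}$ is in the range of $V(\mu)=\sum_x\mu_xa_xa_x^\top$. The Gauss--Markov theorem gives $e_{d+1}^\top V(\mu)^+e_{d+1}=\min_{w\in\cW}\sum_xw_x^2/\mu_x$. If this variance is at most $1$, then $\sum_x\mu_xD_x\ge\kappa(D)$ by the Cauchy--Schwarz inequality. Equality holds for $\mu^D$ when $D$ is positive, and in the limit otherwise. So $\kappa(D)$ is the least cost of estimating $\omega^*$ with unit variance, which is the definition used in \cite{GCG}.

The function $\kappa$ is nondecreasing and positively homogeneous. Moreover $\kappa_*\ge1$, because $\sum_xw_xz_x=1$ on $\cW$. The quantity $\sqrt{\kappa(D)}$ is the value of a linear program, so it is attained at some $w$ supported on linearly independent vectors $a_x$. There are finitely many such $w\in\cW$. If $W$ is the largest of their $\ell_1$ norms, then
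\begin{equation}\label{eq:lip}
\big|\sqrt{\kappa(D)}-\sqrt{\kappa(D')}\big|\le W\max_x\big|\sqrt{D_x}-\sqrt{D'_x}\big| .
\end{equation}
By linear programming duality, $\sqrt{\kappa(D)}=\max\{e_{d+1}^\top\theta:|a_x^\top\theta|\le\sqrt{D_x}\text{ for all }x\}$. When $\kappa(D)>0$, dividing a maximizer by its last coordinate gives $u\in\R^d$ such that
\begin{equation}\label{eq:dual}
v_x:=x^\top u+z_x\quad\text{satisfies}\quad v_x^2\le D_x/\kappa(D)\quad\text{for all }x\in\cX .
\end{equation}
We call $u$ a \emph{dual direction} for $D$.

\begin{lem}\label{lem:K}
The function $K$ is continuous and nondecreasing, $K(\epsilon)/\epsilon$ is nonincreasing, and
\[
\epsilon\kappa_*\le K(\epsilon)\le(2+\epsilon)\kappa_*,\qquad\sqrt{K(\epsilon)}\le\sqrt{\kappa_0}+W\sqrt\epsilon .
\]
Hence $\rho_T$ is well defined, $\rho_T\ge(\kappa_0/T)^{1/3}\vee T^{-1/2}$, and $\rho_T\wedge1\le(3\kappa_*/T)^{1/3}$. If $\kappa_0=0$, then $\rho_T\le W/\sqrt T$.
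\end{lem}

\subsection{Ties and near ties}
Moving $\gamma$ along a dual direction shifts one group against the other, with little effect on the gaps inside each group.

\begin{lem}\label{lem:move}
Let $\gamma\in\R^d$, $\epsilon>0$, $D=g(\gamma)+\epsilon$ and $\lambda=\sqrt{\epsilon/\kappa(D)}$. Let $u$ be a dual direction for $D$. For $|t|\le\epsilon$ and $x\in\cX$,
\[
|\delta(\gamma+tu)-\delta(\gamma)+2t|\le2\lambda\epsilon,\qquad
|g_x(\gamma+tu)-g_x(\gamma)|\le2\lambda D_x,\qquad
|t\,x^\top u|\le\epsilon+\lambda\sqrt{\epsilon D_x}.
\]
\end{lem}

For Theorem \ref{thm:lower} we use this lemma to move away from a tie. For the upper bounds we use it to move onto a tie, which gives the following comparison.

\begin{lem}\label{lem:near}
If $\gamma\in\cC$, $\epsilon>0$ and $|\delta(\gamma)|\le\epsilon$, then
$\sqrt{\kappa(g(\gamma)+\epsilon)}\le\sqrt{(1+\epsilon)K(\epsilon)}+3\sqrt\epsilon$.
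\end{lem}

\subsection{Examples}\label{app:examples}
Let $\lambda\in(0,1)$. In the first three examples, $\cW$ is a single point $w$.
\begin{enumerate}[label=(\alph*)]
\item The hard instance of \cite{GCG} has $e_1$ in group $+1$, and $e_2,\dots,e_d,-\alpha e_1$ in group $-1$, where $d\ge2$, $\kappa\geq1$ and $\alpha=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Here $w=-(\alpha,0,\dots,0,1)/(1-\alpha)$, so $\kappa_*=\kappa$. At a tie the action $e_1$ is optimal, so $\kappa(\Delta(\gamma))=(1+\alpha)\gamma_1/(1-\alpha)^2$. This is largest for $\gamma=e_1+e_2$, and $\kappa_0=(\kappa+\sqrt\kappa)/2$.

\item In $\R^4$, take $e_1,\ e_2,\ e_3,\ e_3+\lambda e_4,\ e_3+e_4$ with groups $+,-,+,+,-$. Then $w=(0,0,\lambda-1,1,-\lambda)/(2\lambda)$ and $\kappa_*=\lambda^{-2}$. At the tie $\gamma=(1,1,-1,0)$, the last three gaps equal $2$. So $\kappa_0=2\kappa_*$.

\item In $\R^2$, take $(1,0),(1,\lambda),(1,1)$ with groups $+,+,-$. Again $\kappa_*=\lambda^{-2}$, but all gaps vanish at every tie. So $K(\epsilon)=\epsilon\kappa_*$ and $R_T^*\asymp T\wedge\sqrt{\kappa_*T}$.

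\item Add the origin to (c), in group $+1$. Now $\kappa(D)$ is the minimum of its previous value and the cost of the origin. At a tie, either the origin is optimal or the three other actions are. So $K(\epsilon)=(\epsilon/\lambda^2)\wedge(1+\epsilon)$ and $R_T^*\asymp T^{2/3}\wedge(\sqrt T/\lambda)$. Here $\kappa_*=1$ and $\kappa_0=0$ for every $\lambda$, so these two numbers do not determine the regret at finite horizons.
\end{enumerate}

\section{Detailed \textsc{Eliminate and Test} algorithm}\label{app:algo}
Set $\beta=2\log T$, $\eta=T^{-1/3}$, $b=b_0(T/(4\kappa_0))^{1/3}$, and
\[
L_1=\lceil\tfrac14\log_2T\rceil,\qquad L_2=\lceil\tfrac5{12}\log_2T\rceil,\qquad L_3=\lceil\tfrac12\log_2T\rceil .
\]
All phases use this value of $\beta$. Play is interrupted after round $T$.

\begin{description}
\item[Stage 1 (screening).] Run phases $1,\dots,L_1$ with comparison. If only one group remains, call it $\widehat z$ and go to Stage 5.

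\item[Stage 2 (estimation of $M$).] Draw an independent $N\in\{L_2,\dots,L_3\}$ with $\PP(N\ge l)=4^{L_2-l}$ for $L_2\le l\le L_3$. Run phases $L_1+1,\dots,N$ without comparison, and put
\[
\widetilde M=\widehat M_{L_2}+\sum_{l=L_2+1}^{N}4^{l-L_2}\big(\widehat M_l-\widehat M_{l-1}\big).
\]

\item[Stage 3 (estimation of the gaps).] Let $B_x=D_x^{L_2}\vee\eta$. Play each $x\in\cX$ exactly $\lceil2\beta/(\eta B_x)\rceil$ times, and let $\bar y_x$ be the mean of these observations. Put $\widehat D_x=(\widehat m_{L_2}^{(z_x)}-\bar y_x)_++\eta$.

\item[Stage 4 (test).] For $i=1,2,\dots$, get $\widehat\omega^{(i)}$ from $\textsc{Bias}(\widehat D,4/\eta)$ and put $Y_i=\widetilde M-2\widehat\omega^{(i)}$. Let $1/s$ be the variance of $Y_i$ given Stages 1--3. By \eqref{eq:bias}, it is known and at most $\eta$. Put $S_0=0$ and $S_{is}=s(Y_1+\dots+Y_i)$. On $[(i-1)s,is]$, define $S$ as the linear interpolation plus an independent Brownian bridge drawn by the player. Stop after the first call during which $|S|$ reaches $b$. Put $\tau=\inf\{t:|S_t|=b\}$ and $\widehat z=\sign(S_\tau)$.

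\item[Stage 5 (exploitation).] Restart from $l=1$ with $\cX_1=\{x:z_x=\widehat z\}$, and run phases without comparison until the end.
\end{description}

Given Stages 1--3, the process $S$ is exactly a Brownian motion with unit variance and drift $\delta'=\widetilde M-2\omega^*$. The classical exit formulas give
\begin{equation}\label{eq:exit}
\E[\widehat z\mid\text{Stages 1--3}]=\tanh(b\delta'),\qquad
\E[\tau\mid\text{Stages 1--3}]=\frac{b\tanh(b\delta')}{\delta'}\le b^2\wedge\frac b{|\delta'|}.
\end{equation}

\section{Proofs}\label{app:proofs}
In the upper bounds we let the algorithms continue beyond round $T$, so that all their variables are defined. Gaps are nonnegative, so counting extra rounds can only increase the regret. We use the bound $\PP(|Z|>t)\le e^{-t^2/2}$ for a standard Gaussian $Z$.

Call phase $l$ \emph{accurate} if $|\widehat m_x-m_x|\le\epsilon_l$ on $\cX_l$ and, when \textsc{Bias} is called, $|\widehat\omega_l-\omega^*|\le\epsilon_l$. By Lemma \ref{lem:eval} and \eqref{eq:bias}, given the past, a phase with parameter $\beta$ is accurate with probability at least $1-2e^{-\beta}$.

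\begin{lem}\label{lem:inv}
Assume that $\cX_1$ is $\cX$ or a single group, and that phases $1,\dots,l-1$ are accurate.
\begin{enumerate}[label=(\roman*)]
\item If group $z$ is present in $\cX_l$, then its best actions are in $\cX_l$, and all its actions satisfy $g_x/10\le D^l_x\le g_x\vee\epsilon_l$. If phase $l$ is also accurate, then $|\widehat m_l^{(z)}-m^{(z)}|\le\epsilon_l$.
\item Assume in addition that $\cX_1=\cX$ and that phases $1,\dots,l-1$ are run with comparison. If both groups are present in $\cX_l$, then $|\delta|\le16\epsilon_l$. Otherwise, the present group is $\sign(\delta)$. In both cases, $\Delta_x\le26\epsilon_l$ on $\cX_l$.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thm:upper}}
By Lemma \ref{lem:K}, it suffices to show that $R_T\le CT(\bar\rho\wedge1)$. If $\bar\rho>1/2$, this follows from $R_T\le2T$. Assume that $\bar\rho\le1/2$, so that $L\geq1$ and $\bar\rho\le\epsilon_L<2\bar\rho$. Since $K(\epsilon)/\epsilon$ is nonincreasing,
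\begin{equation}\label{eq:calib}
dH\le T\epsilon_L^2,\qquad\text{and}\qquad K(\epsilon)\le\epsilon\,T\rho_T^2\le\epsilon\,T\epsilon_L^2\quad\text{for }\epsilon\ge\epsilon_L .
\end{equation}
Let $J$ be the first inaccurate phase, with $J=L+1$ if there is none. Since $\PP(J=j)\le2e^{-(L-j+1)}$ for $j\le L$,
\begin{equation}\label{eq:J}
\E[\epsilon_J]\le\frac{\epsilon_L}2+\sum_{i\ge0}2e^{-(i+1)}2^i\epsilon_L\le4\epsilon_L .
\end{equation}
We bound the regret on every trajectory in terms of $\epsilon_J$.

If $x\in\cX_j$, then $x\in\cX_{j\wedge J}$, and Lemma \ref{lem:inv}(ii) gives $\Delta_x\le26(\epsilon_j\vee\epsilon_J)$. Therefore $\Delta_x\le26(D_x^l+\epsilon_J)$ for all $x\in\cX$ and $l\le L$, and $\Delta_x\le26\epsilon_J$ on $\cX_{L+1}$. Let $Q_l$ be the sum of $D^l_{x_t}$ over the rounds $t$ of phase $l$. Then
\begin{equation}\label{eq:path}
\sum_{t\le T}\Delta_{x_t}\le26\,T\epsilon_J+26\sum_{l\le L}Q_l .
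\end{equation}

Suppose that \textsc{Bias} is called in phase $l$, and let $j=l\wedge J$. Both groups are present in $\cX_j$, so Lemma \ref{lem:inv} gives $|\delta|\le16\epsilon_j$ and $D^l\le D^j\le g+16\epsilon_j$. We apply Lemma \ref{lem:near} with $\epsilon=16\epsilon_j\le8$, and use $\epsilon\le K(\epsilon)$ and \eqref{eq:calib}. This gives
\[
\kappa(D^l)\le36\,K(16\epsilon_j)\le C(\epsilon_l+\epsilon_J)\,T\epsilon_L^2 .
\]
The routine \textsc{Eval} contributes $n(\epsilon_l,\beta_l)\epsilon_l\le C\beta_ldH/\epsilon_l$ to $Q_l$. By \eqref{eq:bias}, \textsc{Bias} contributes at most $2\beta_l\kappa(D^l)/\epsilon_l^2+d+1$ when it is called. Using \eqref{eq:calib} again,
\[
Q_l\le C\beta_l\,T\,\frac{\epsilon_L^2}{\epsilon_l^2}(\epsilon_l+\epsilon_J)\le C(L-l+1)\,2^{l-L}\,T(\epsilon_L+\epsilon_J).
\]
Hence $\sum_lQ_l\le CT(\epsilon_L+\epsilon_J)$. With \eqref{eq:J} and \eqref{eq:path}, we obtain $R_T\le CT\epsilon_L\le C'T\bar\rho$. \qed

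\subsection{Proof of Theorem \ref{thm:sharp}}
After enlarging $C_\cA$, we may assume that $T$ exceeds any given constant depending on $\cA$. Write $n_l=n(\epsilon_l,\beta)=O(4^l\log T)$.

When Stage 2 is reached, we can generate all the phases up to $L_3$ independently of $N$, and reveal only the first $N$ of them. Stage 3 depends only on the phases up to $L_2$, so its observations can also be generated independently of $N$. Let $\mathcal D$ consist of Stage 1 and, if Stage 2 is reached, of these phases and observations. Write $\E'$ for the expectation given $\mathcal D$.

Let $\cE$ be the event that all phases in $\mathcal D$ are accurate and that, if Stage 3 is reached, $|\bar y_x-m_x|\le\sqrt{\eta B_x}$ for all $x$. This event is determined by $\mathcal D$. Its complement has probability at most $(2L_3+k)T^{-2}$, and contributes $O(1)$ to $R_T$. We now work on $\cE$.

\paragraph{Stages 1 and 5.}
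In phase $l$ of Stage 1, we have $\Delta\le26D^l$ by Lemma \ref{lem:inv}(ii), and $\kappa(D^l)\le\kappa_*$. By \eqref{eq:bias}, the regret of Stage 1 is $O(4^{L_1}\log T)=O(\sqrt T\log T)$.

Since $n_{L_3}\ge T$, the first $T$ rounds of Stage 5 lie in its first $L_3$ phases. By Lemma \ref{lem:inv}(i), the expected sum of $g_{x_t}$ over these rounds is at most $\sum_{l\le L_3}10\epsilon_ln_l+4L_3/T=O(\sqrt T\log T)$. By \eqref{eq:basic}, Stage 5 contributes at most
\begin{equation}\label{eq:stage5}
T\,\E'[(\widehat z\delta)_-]+O(\sqrt T\log T).
\end{equation}
If Stage 1 removes a group, then $\widehat z=\sign(\delta)$, and the total regret is $O(\sqrt T\log T)$. Assume from now on that both groups survive. Then $|\delta|\le16\epsilon_{L_1+1}\le8T^{-1/4}$.

\paragraph{Stage 2.}
The expected length $\bar n$ of this stage satisfies
\[
\bar n\le\sum_{l\le L_3}\PP(N\ge l)\,n_l=O(4^{L_2}\log^2T)=O(T^{5/6}\log^2T).
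\]
The within-group gaps sum to at most $\sum_{l\le L_3}10\epsilon_ln_l$. So the stage contributes at most
\begin{equation}\label{eq:stage2}
|\delta|\,\bar n+O(\sqrt T\log T).
\end{equation}
Put $\zeta=\widetilde M-M=\delta'-\delta$. Lemma \ref{lem:inv}(i) gives $|\widehat M_l-M|\le2\epsilon_l$, and so $|\widehat M_l-\widehat M_{l-1}|\le6\epsilon_l$. The sum defining $\widetilde M$ telescopes in expectation, so $\E'\widetilde M=\widehat M_{L_3}$. Its term of index $l$ appears with probability $4^{L_2-l}$, and therefore has conditional $L^2$ norm at most $2^{l-L_2}\cdot6\epsilon_l=6\epsilon_{L_2}$. Hence
\begin{equation}\label{eq:zeta}
|\E'\zeta|\le2T^{-1/2},\qquad(\E'\zeta^2)^{1/2}\le6L_3\epsilon_{L_2}=O(T^{-5/12}\log T).
\end{equation}
In particular, $\E'|\zeta|=O(\eta)$.

\paragraph{Stage 3.}
Since $\epsilon_{L_2}\le\eta$, Lemma \ref{lem:inv}(i) gives $g_x/10\le B_x\le g_x+\eta$. The regret of the stage is at most
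\[
\sum_x\Big(1+\frac{2\beta}{\eta B_x}\Big)(g_x+|\delta|)=O\Big(\frac\beta\eta+\frac{\beta|\delta|}{\eta^2}\Big)=O(T^{5/12}\log T).
\]
Moreover, $|\widehat D_x-(g_x+\eta)|\le\eta+\sqrt{\eta B_x}\le2\sqrt{\eta(g_x+\eta)}$, which implies
\begin{equation}\label{eq:Dhat}
\Big|\sqrt{\widehat D_x}-\sqrt{g_x+\eta}\Big|\le2\sqrt\eta .
\end{equation}

\paragraph{Stage 4.}
Let $\epsilon=\eta+|\delta|\le3$. By \eqref{eq:lip}, \eqref{eq:Dhat}, and Lemmas \ref{lem:near} and \ref{lem:K},
\[
\sqrt{\kappa(\widehat D)}\le\sqrt{\kappa(g+\epsilon)}+2W\sqrt\eta\le\sqrt{\kappa_0}+O(\sqrt\epsilon).
\]
By \eqref{eq:Dhat}, we also have $\Delta_x\le(\widehat D_x^{1/2}+2\sqrt\eta)^2+|\delta|$. Since $\widehat D_x\ge\eta$, it follows that $\Delta_x\widehat D_x^{-1/2}\le\widehat D_x^{1/2}+8\epsilon/\sqrt\eta$. Using the definition of $\mu^{\widehat D}$ and $\sqrt\epsilon\le\epsilon/\sqrt\eta$, we get
\[
\sum_x\mu_x^{\widehat D}\Delta_x\le\kappa(\widehat D)+8W\sqrt{\kappa(\widehat D)}\,\frac\epsilon{\sqrt\eta}\le\kappa_0+O\Big(\frac\epsilon{\sqrt\eta}\Big).
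\]
Each call to \textsc{Bias} has regret at most $(4/\eta)\sum_x\mu_x^{\widehat D}\Delta_x+2(d+1)$, and there are $\lceil\tau/s\rceil\le\eta\tau+1$ calls. So the regret of the stage is at most $(\tau+1/\eta)\big(4\kappa_0+O(\epsilon/\sqrt\eta)\big)$. Since $\epsilon\le\eta+|\zeta|+|\delta'|$, \eqref{eq:exit} gives
\[
\epsilon\,\E'\tau\le(\eta+\E'|\zeta|)\,b^2+b=O(1/\eta).
\]
As $\eta^{-3/2}=\sqrt T$, the stage contributes at most
\begin{equation}\label{eq:stage4}
4\kappa_0\,\E'\Big[\frac{b\tanh(b\delta')}{\delta'}\Big]+O(\sqrt T).
\end{equation}

\paragraph{Cost of a wrong decision.}
By \eqref{eq:exit} and $\delta=\delta'-\zeta$,
\[
2\,\E'[(\widehat z\delta)_-]=|\delta|-\E'[\delta'\tanh(b\delta')]+\E'[\zeta\tanh(b\delta')].
\]
We have $|\delta|\le\E'|\delta'|+|\E'\zeta|$. Since $\tanh$ is $1$-Lipschitz, we also have $\zeta\tanh(b\delta')\le\zeta\tanh(b\delta)+b\zeta^2$. With $1-\tanh t=2/(1+e^{2t})$, this yields
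\begin{equation}\label{eq:wrong}
T\,\E'[(\widehat z\delta)_-]\le\E'\Big[\frac{T|\delta'|}{1+e^{2b|\delta'|}}\Big]+T|\E'\zeta|+\frac{Tb}2\,\E'\zeta^2 .
\end{equation}
By \eqref{eq:zeta}, the last two terms are $O(\sqrt T\log^2T)$.

\paragraph{Conclusion.}
Define
\[
\Phi(h)=4\kappa_0\frac{b\tanh(bh)}h+\frac{T|h|}{1+e^{2b|h|}}=(4\kappa_0)^{1/3}T^{2/3}\,\varphi\Big(b_0,\frac{h}{(4\kappa_0)^{1/3}\eta}\Big).
\]
By \eqref{eq:stage5}, \eqref{eq:stage2}, \eqref{eq:stage4}, \eqref{eq:wrong} and the bounds on Stages 1 and 3, the conditional regret is at most
\[
\E'\big[\Phi(\delta')+|\delta|\bar n\big]+O(\sqrt T\log^2T).
\]
Let $\Phi^*=c_0\kappa_0^{1/3}T^{2/3}$. Lemma \ref{lem:saddle} gives $\Phi\le\Phi^*$. Since $\varphi(b_0,h)\to0$ as $|h|\to\infty$, there is a constant $A$, depending only on $\kappa_0$, such that $\Phi(h)\le\Phi^*/2$ for $|h|\ge A\eta$.

If $|\delta'|\ge A\eta$, we use that $|\delta|\bar n=O(T^{7/12}\log^2T)$, which is at most $\Phi^*/2$ for large $T$. Otherwise, we use $|\delta|\le A\eta+|\zeta|$. In both cases,
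\[
\Phi(\delta')+|\delta|\bar n\le\Phi^*+(A\eta+|\zeta|)\,\bar n .
\]
The last term has conditional expectation $O(\eta\bar n)=O(\sqrt T\log^2T)$. \qed

\subsection{Proof of Theorem \ref{thm:gap}}
Except on an event of probability at most $4L_3T^{-2}$, Stage 1 and the first $L_3$ phases of Stage 5 are accurate. The exceptional event contributes at most $C$, and we work outside it. Since $|\delta|>8T^{-1/4}\ge16\epsilon_{L_1+1}$, Lemma \ref{lem:inv}(ii) shows that Stage 1 selects the right group. So Stages 2--4 are skipped.

In Stages 1 and 5, the actions played by \textsc{Eval} in phase $l$ have gap at most $26\epsilon_l$. They are optimal once $26\epsilon_l<\Delta_{\min}$. Their total regret is thus at most
\[
2\sum_{l:\,26\epsilon_l\ge\Delta_{\min}}26\epsilon_l\,n(\epsilon_l,\beta)\le\frac{Cd\log(kT)}{\Delta_{\min}}.
\]
The routine \textsc{Bias} is called only when $16\epsilon_l\ge\Delta_{\neq}$. Lemma \ref{lem:inv} then gives $\Delta\le26D^l$ and $D^l\le g\vee\epsilon_l\le(16\epsilon_l/\Delta_{\neq})(\Delta\vee\Delta_{\neq})$. By \eqref{eq:bias}, these calls have regret at most
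\[
C\sum_{l:\,16\epsilon_l\ge\Delta_{\neq}}\Big(\frac{\beta\,\kappa(\Delta\vee\Delta_{\neq})}{\epsilon_l\Delta_{\neq}}+d\Big)\le C'\Big(\frac{\kappa(\Delta\vee\Delta_{\neq})}{\Delta_{\neq}^2}\log T+\frac d{\Delta_{\min}}\Big).
\]
Adding these bounds proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Fix an algorithm. For two parameters $\theta_\sigma=(\gamma_\sigma,\omega_\sigma)$, $\sigma=\pm1$, write $\PP_\sigma$, $\E_\sigma$ and $R_\sigma$ for the law of the trajectory, the expectation and the regret. The divergence decomposition \cite[Lemma 15.1]{LS} reads
\begin{equation}\label{eq:KL}
\KL(\PP_\sigma,\PP_{-\sigma})=\frac12\,\E_\sigma\sum_{t\le T}\big(a_{x_t}^\top(\theta_+-\theta_-)\big)^2 .
\end{equation}
Suppose that $\Delta_x(\gamma_+)+\Delta_x(\gamma_-)\ge\epsilon$ for all $x$, and that $\KL(\PP_+,\PP_-)\le1/2$. By Pinsker's inequality, the measure $\PP_+\wedge\PP_-$ has mass at least $1/2$. So $R_++R_-\ge T\epsilon/2$, and
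\begin{equation}\label{eq:twopoint}
R_+\vee R_-\ge T\epsilon/4 .
\end{equation}
Let $\rho=\rho_T\wedge1$. By Lemma \ref{lem:K}, we have $K(\rho)\ge T\rho^3$.

\paragraph{Case 1: $T\rho^2<16$.}
Since $d\ge2$, some nonzero $\gamma$ is orthogonal to one of the actions. Since $\cX$ spans $\R^d$, we can scale it so that $\max_x|x^\top\gamma|=1$. The rewards $x^\top\gamma$ then have range at least $1$. Take $\theta_\sigma=\sigma(\gamma,0)/(2\sqrt T)$. By \eqref{eq:KL}, the divergence is at most $1/2$. So \eqref{eq:twopoint} applies with $\epsilon=1/(2\sqrt T)$, and gives the bound $\sqrt T/8\ge T\rho/32$.

\paragraph{Case 2: $T\rho^2\ge16$.}
Let $\gamma'\in\cT$ attain $K(\rho)$. We apply Lemma \ref{lem:move} with $\gamma=\gamma'/4$ and $\epsilon=\rho/4$. Then $D=(\Delta(\gamma')+\rho)/4\le3/4$ and
\[
\kappa(D)=K(\rho)/4\ge16T\epsilon^3,\qquad\lambda^2\le1/(T\rho^2)\le1/16 .
\]
Take $\theta_\sigma=(\gamma,0)-\sigma\epsilon(u,1)$. The lemma gives $|x^\top\gamma_\sigma|\le1/4+1/4+1/4$, so $\gamma_\sigma\in\cC$. It gives $\sigma\delta(\gamma_\sigma)\ge\epsilon$, so $\Delta_x(\gamma_+)+\Delta_x(\gamma_-)\ge\epsilon$ for all $x$. It also gives $g_x(\gamma_+)+\epsilon\ge D_x/2$. By \eqref{eq:KL} and \eqref{eq:dual},
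\[
\KL(\PP_+,\PP_-)\le\frac{2\epsilon^2}{\kappa(D)}\,\E_+\sum_{t\le T}D_{x_t}\le\frac{R_++T\epsilon}{4T\epsilon}.
\]
Either $R_+>T\epsilon$, or the divergence is at most $1/2$ and \eqref{eq:twopoint} applies. In both cases, $R_+\vee R_-\ge T\rho/16$. \qed

\subsection{Proof of Theorem \ref{thm:lowersharp}}
We may assume that $\kappa_0>0$ and that $T$ is large. Let $\gamma\in\cT$ attain $\kappa_0$, let $D=\Delta(\gamma)$, and let $u$ and $v$ be as in \eqref{eq:dual}. Then $v_x=0$ whenever $D_x=0$. Since $\cX$ is finite, there is a constant $A$, depending only on $\cA$, such that $|x^\top u|\le A$ and $|v_x|\le AD_x$ for all $x$. Set
\[
h=h_0(4\kappa_0/T)^{1/3},\qquad\theta_\sigma=\big((1-Ah)\gamma,\,0\big)-\frac{\sigma h}2\,(u,1).
\]
For large $T$ we have $2Ah\le1$, and then $\gamma_\sigma\in\cC$.

Since $\gamma$ is a tie, group $\sigma$ contains an action $x^\sigma$ with $D_{x^\sigma}=0$. This action satisfies $(x^\sigma)^\top u=-\sigma$. Hence, for every $x$,
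\[
\Delta_x(\gamma_\sigma)\ge(x^\sigma-x)^\top\gamma_\sigma=(1-Ah)D_x+\frac h2(1-\sigma z_x+\sigma v_x)\ge h\,\mathbf 1\{z_x\ne\sigma\}+(1-2Ah)D_x .
\]
Let $U$ be an independent uniform element of $\{1,\dots,T\}$, and put $p_\sigma=\PP_\sigma(z_{x_U}\ne\sigma)$. By \eqref{eq:KL} and \eqref{eq:dual}, we have $\KL(\PP_\sigma,\PP_{-\sigma})\le\frac{h^2}{2\kappa_0}\E_\sigma\sum_tD_{x_t}$. Therefore
\[
R_\sigma\ge Thp_\sigma+(1-2Ah)\,\frac{2\kappa_0}{h^2}\,\KL(\PP_\sigma,\PP_{-\sigma}).
\]
Let $\kl$ be the divergence between Bernoulli laws. The data-processing inequality gives $\KL(\PP_\sigma,\PP_{-\sigma})\ge\kl(p_\sigma,1-p_{-\sigma})$. By joint convexity, the average of these two bounds is at least $\kl(p,1-p)$, where $p=(p_++p_-)/2$. The divergences are finite, so $p=1/(1+e^y)$ for some $y\in\R$. Then $\kl(p,1-p)=y\tanh(y/2)$, and
\begin{align*}
\frac{R_++R_-}2&\ge(1-2Ah)\Big(\frac{Th}{1+e^y}+\frac{2\kappa_0}{h^2}\,y\tanh(y/2)\Big)\\
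&=(1-2Ah)(4\kappa_0)^{1/3}T^{2/3}\,\varphi\Big(\frac y{2h_0},h_0\Big)\ \ge\ (1-2Ah)\,c_0\kappa_0^{1/3}T^{2/3},
\end{align*}
by Lemma \ref{lem:saddle}. Since $h=O(T^{-1/3})$, the theorem follows. \qed

\subsection{Proof of Corollary \ref{cor:class}}
Claim (ii) follows from Corollary \ref{cor:main}, the bound $\kappa_0\le2\kappa_*$ of Lemma \ref{lem:K}, and Example (b). The upper bound in (i) follows from Theorem \ref{thm:upper} and $R_T\le2T$. In Example (a) we have $\rho_T\ge(\kappa/(2T))^{1/3}$, so Theorem \ref{thm:lower} gives a lower bound of order $T\wedge\kappa^{1/3}T^{2/3}$.

For the remaining term we use the standard hypercube argument \cite[Section 24.1]{LS}. Take $\cX=\{-1,1\}^d$, and let $z_x$ be the product of the first two coordinates of $x$. Then $a_x+a_{-x}=2z_xe_{d+1}$, so $\cA$ spans $\R^{d+1}$ and $\kappa_*=1$. Let $d'=d\wedge\lfloor\sqrt T\rfloor$, $\omega^*=0$ and $\gamma^*=\sum_{i\le d'}\sigma_ie_i/(2\sqrt T)$, with independent uniform signs $\sigma_i$.

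By \eqref{eq:KL} and Pinsker's inequality, flipping one sign moves the law of the trajectory by at most $1/2$ in total variation. So, for each $i\le d'$ and each $t$, coordinate $i$ of $x_t$ differs from $\sigma_i$ with probability at least $1/4$. Each such error costs $1/\sqrt T$. Hence $R_T^*\ge d'\sqrt T/4\ge(T\wedge d\sqrt T)/8$. \qed

\subsection{Auxiliary lemmas}

\subsubsection{Proof of Lemma \ref{lem:eval}}
We use the exchange argument of \cite{MSTX}. Work in the span of $\{a_x:x\in S\}$, which has dimension $r\le d+1$. Let $a_1,\dots,a_n$ be the chosen vectors, and let $V=\sum_ia_ia_i^\top$. Fix $x\in S$ and put $q=a_x^\top V^{-1}a_x$. Replacing $a_i$ by $a_x$ multiplies the determinant by
\[
(1+q)(1-a_i^\top V^{-1}a_i)+(a_i^\top V^{-1}a_x)^2\le1 .
\]
Summing over $i$ gives $(1+q)(n-r)+q\le n$. Hence
\[
q\le\frac r{n-r+1}\le\frac{d+1}{n-d}\le\frac{\epsilon^2}{3(\beta+H)} .
\]
We can write $\widehat m_x-m_x=a_x^\top V^{-1/2}Z$, where $Z$ is standard Gaussian in dimension $r$ and does not depend on $x$. If $H=\log k$, a union bound gives a failure probability at most $ke^{-3(\beta+H)/2}\le e^{-\beta}$. If $H=d+1$, failure implies $\|Z\|^2>3(\beta+r)$. This has probability at most $e^{-\beta}$, because $\E e^{\|Z\|^2/3}=3^{r/2}\le e^r$. \qed

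\subsubsection{Proof of Lemma \ref{lem:saddle}}
The left side of \eqref{eq:y0} decreases from $2$. The right side is the harmonic mean of $y$ and $\sinh y$, and increases from $0$ to $\infty$. So $y_0$ exists and is unique.

First fix $h=h_0$ and put $y=2bh_0\in\R$. Then
\[
\varphi=\frac{y\tanh(y/2)}{2h_0^2}+\frac{h_0}{1+e^y},\qquad
\frac{d\varphi}{dy}=\frac{y+\sinh y-h_0^3}{4h_0^2\cosh^2(y/2)} .
\]
The minimum is at $y=y_0$, that is, at $b=b_0$.

Now fix $b=b_0$. Since $\varphi$ is even and continuous in $h$, we may take $h>0$. With $y=2b_0h$,
\[
\varphi=\frac{2b_0^2\tanh(y/2)}y+\frac y{2b_0(1+e^y)},\qquad
\frac{d\varphi}{dy}=\frac{1+e^{-y}-y-8b_0^3(\sinh y-y)/y^2}{8b_0\cosh^2(y/2)} .
\]
The numerator is strictly decreasing, because $(\sinh y-y)/y^2$ is a power series with nonnegative coefficients. It vanishes at $y_0$, by \eqref{eq:y0} and $8b_0^3=y_0^3/(y_0+\sinh y_0)$. So the maximum is at $h=h_0$.

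Finally, \eqref{eq:y0} gives
\[
\frac{y_0\tanh(y_0/2)}{2h_0^3}=\frac{(1+e^{-y_0})\tanh(y_0/2)}{4\sinh y_0}=\frac1{2(1+e^{y_0})}.
\]
Hence $\varphi(b_0,h_0)=3h_0/(2(1+e^{y_0}))=4^{-1/3}c_0$. \qed

\subsubsection{Proof of Lemma \ref{lem:K}}
The set $\cT$ is compact and contains $0$, and $\kappa$ is continuous by \eqref{eq:lip}. So the maximum defining $K$ is attained. The same inequality gives $|\sqrt{K(\epsilon)}-\sqrt{K(\epsilon')}|\le W\sqrt{|\epsilon-\epsilon'|}$. For $c\ge1$ we have $\Delta+\epsilon\le\Delta+c\epsilon\le c(\Delta+\epsilon)$, which proves the two monotonicity claims. Taking $\gamma=0$ gives $K(\epsilon)\ge\epsilon\kappa_*$, and $\Delta\le2$ gives $K(\epsilon)\le(2+\epsilon)\kappa_*$.

Thus $K(\rho)/\rho^3$ decreases strictly and continuously from $\infty$ to $0$, and $\rho_T$ is well defined. For $\rho=\rho_T\wedge1$ we have $T\rho^3\le K(\rho)\le3\kappa_*$. The other bounds follow from $T\rho_T^3=K(\rho_T)\ge\kappa_0\vee\rho_T$ and, when $\kappa_0=0$, from $K(\rho_T)\le W^2\rho_T$. \qed

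\subsubsection{Proof of Lemma \ref{lem:move}}
Since $D\ge\epsilon$ and $\kappa_*\ge1$, we have $\lambda\le1$. By \eqref{eq:dual}, $|tv_x|\le\lambda\sqrt{\epsilon D_x}\le\lambda D_x$. The third claim follows from $x^\top u=v_x-z_x$.

Write $g=g(\gamma)$, and let $f_z$ be the best reward in group $z$ under $\gamma$. For $x$ in that group,
\[
x^\top(\gamma+tu)=f_z-tz+(tv_x-g_x).
\]
Let $\nu_z=\max_{z_x=z}(tv_x-g_x)$. We have $tv_x-g_x\le\lambda(g_x+\epsilon)-g_x\le\lambda\epsilon$. An action with $g_x=0$ shows that $\nu_z\ge-\lambda\epsilon$. So $|\nu_z|\le\lambda\epsilon$. The first two claims now follow from
\[
\delta(\gamma+tu)=\delta(\gamma)-2t+\nu_{+1}-\nu_{-1},\qquad g_x(\gamma+tu)=g_x+\nu_{z_x}-tv_x .
\]
\qed

\subsubsection{Proof of Lemma \ref{lem:near}}
We use the notation of Lemma \ref{lem:move}. If $\lambda>1/3$, then $\sqrt{\kappa(D)}<3\sqrt\epsilon$ and the claim holds. Otherwise $\delta(\gamma+\epsilon u)<0<\delta(\gamma-\epsilon u)$, so there is $|t|\le\epsilon$ such that $\gamma'=\gamma+tu$ satisfies $\delta(\gamma')=0$. Moreover,
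\[
\Delta(\gamma')+\epsilon=g(\gamma')+\epsilon\ge(1-2\lambda)D .
\]
Since $\sqrt{\epsilon D_x}\le\sqrt{\epsilon(2+\epsilon)}\le1+\epsilon$, we have $|x^\top\gamma'|\le c:=(1+\epsilon)(1+\lambda)$. So $\gamma'/c\in\cT$, and
\[
K(\epsilon)\ge\frac{\kappa(\Delta(\gamma')+\epsilon)}c\ge\frac{(1-2\lambda)\,\kappa(D)}{(1+\epsilon)(1+\lambda)}\ge\frac{(1-3\lambda)^2\,\kappa(D)}{1+\epsilon}=\frac{\big(\sqrt{\kappa(D)}-3\sqrt\epsilon\big)^2}{1+\epsilon}.
\]
\qed

\subsubsection{Proof of Lemma \ref{lem:inv}}
Consider an accurate phase $j$, and a present group $z$ whose best actions are active. Then $|\widehat m_j^{(z)}-m^{(z)}|\le\epsilon_j$. So, for an active $x$ in this group, $\widehat m_j^{(z)}-\widehat m_x$ is within $2\epsilon_j$ of $g_x$. It follows that step 2 keeps the best actions, that every action it keeps has $g_x\le5\epsilon_j=10\epsilon_{j+1}$, and that every action it removes has $g_x>\epsilon_j$. Initially $g_x\le2\le10\epsilon_1$. Claim (i) follows by induction.

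If the comparison takes place in phase $j\le l-1$, then $|\widehat\delta_j-\delta|\le4\epsilon_j$ by (i) and \eqref{eq:basic}. If a group is removed, then $\delta$ is nonzero and has the sign of $\widehat\delta_j$. Otherwise, $|\delta|\le8\epsilon_j=16\epsilon_{j+1}$. Initially $|\delta|\le2\le16\epsilon_1$. Finally, $\Delta_x=g_x+(z_x\delta)_-\le10\epsilon_l+16\epsilon_l$ on $\cX_l$. This proves (ii). \qed

\end{document}
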